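\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\vp}{\mathbf p}
\newcommand{\vq}{\mathbf q}
\newcommand{\UA}{\operatorname{UA}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Singularity, uniform approximation and Baire category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J13, 54E52}
\keywords{uniform Diophantine approximation, singular systems of linear forms, Diophantine systems, Baire category}

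\begin{document}

\begin{abstract}
Khintchine's 1926 construction of totally irrational singular linear forms has been generalized many times. Kleinbock, Moshchevitin, Warren and Weiss turned it into an abstract theorem, which yields points that are uniformly approximable at prescribed rates in countably many Diophantine systems and avoid countably many closed sets. We give a short proof of their theorem with no inductive construction. We write down a closed set by an explicit formula and check that its generic point, in the sense of Baire, has all the required properties.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and history}\label{bh}
The study of singular systems of linear forms goes back to Khintchine \cite{Kh}. Let $f:\R_{>0}\to\R_{>0}$ be non-increasing, and let $\|\cdot\|$ be the supremum norm. A real $m\times n$ matrix $A$ is called {\sl $f$-uniform} if the inequalities
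\begin{equation}\label{eq:classical}
\|A\vq-\vp\|\le f(t),\qquad 0<\|\vq\|\le t
\end{equation}
have a solution $(\vp,\vq)\in\Z^m\times\Z^n$ as soon as $t$ is large enough. This holds trivially if $A\vq\in\Z^m$ for some non-zero $\vq\in\Z^n$. Khintchine found non-trivial examples for $(m,n)=(1,2)$. Jarn\'{\i}k \cite{J} showed that for $n\ge2$ and any $f$, the $f$-uniform matrices lying in no proper rational affine subspace form a dense uncountable set.

Khintchine's method was carried over to divergent trajectories by Dani \cite{D} and Weiss \cite{W}. Axiomatic versions of it were given by Kleinbock, Moshchevitin and Weiss \cite[Theorem 1.1]{KMW} and by Datta and Tamam \cite[Theorem 6.1]{DT}. Our subject is the version of Kleinbock, Moshchevitin, Warren and Weiss \cite[Theorem 1.5]{KMWW}, from which they deduce results on weights, manifolds, fractals and sumsets. Hong, Kleinbock and Neckrasov \cite{HKN} have since verified its hypotheses in many new situations. The three axiomatic theorems just mentioned are all proved by a recursion that selects shrinking open sets together with the approximants. The purpose of this note is to remove that recursion.

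\subsection{Diophantine systems}
All the definitions below are taken from \cite{KMWW}. Fix a countable index set $\I$. A {\sl Diophantine system} $\cX$ consists of a topological space $X$, continuous functions $d_s:X\to\R_{\ge0}$, and {\sl heights} $h_s>0$, where $s\in\I$.

\begin{definition}
The set $\UA_{\cX}(f)$ of {\sl $(\cX,f)$-uniform} points consists of those $x\in X$ such that, for all large enough $t$, some $s\in\I$ satisfies $h_s\le t$ and $d_s(x)\le f(t)$.
\end{definition}

One recovers \eqref{eq:classical} from the {\sl standard system} $\cX_{m,n}$ on the space of $m\times n$ matrices. It is indexed by $(\vp,\vq)\in\Z^m\times(\Z^n\sm\{0\})$, with $d_{\vp,\vq}(A)=\|A\vq-\vp\|$ and $h_{\vp,\vq}=\|\vq\|$.

\subsection{The main result}
Let $\cL$ and $\cR$ be collections of closed subsets of a metric space $Y$. The theorem involves three conditions on them.
\begin{itemize}
\item $\cL$ is {\sl totally dense relative to $\cR$} if $\bigcup_{L\in\cL}L$ is dense in $Y$ and
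\begin{equation}\label{eq:td}
\begin{gathered}
\text{for all $L\in\cL$, $R\in\cR$ and open $V\subset Y$ meeting $L$,}\\
\text{there is $L'\in\cL$ with $L'\cap L\cap V\ne\varnothing$ and $L'\not\subset R$.}
\end{gathered}
\end{equation}
\item $\cL$ {\sl respects} $\cR$ if, whenever $R\in\cR$ contains a non-empty relatively open subset of $L\in\cL$, it contains all of $L$.
\item $\cL$ is {\sl aligned} with a Diophantine system $\cX$ {\sl via} $\varphi:Y\to X$ if for each $L\in\cL$ one of the functions $d_s\circ\varphi$ vanishes identically on $L$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 1.5]{KMWW}}]\label{thm:main}
Let $Y$ be a locally compact metric space. For $k\in\N$, let $\cX_k=(X_k,\{d_{k,s}\},\{h_{k,s}\})$ be a Diophantine system, $\varphi_k:Y\to X_k$ a continuous map, and $f_k:\R_{>0}\to\R_{>0}$ a non-increasing function. Let $\cL$, $\cR$ be countable collections of closed subsets of $Y$. Assume that $\cL$ is totally dense relative to $\cR$, respects $\cR$, and is aligned with each $\cX_k$ via $\varphi_k$. Put
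$$
E\df\bigcap_{k\in\N}\varphi_k^{-1}\big(\UA_{\cX_k}(f_k)\big)\sm\bigcup_{R\in\cR}R .
$$
\begin{itemize}
\item[\rm(a)] The set $E$ is dense in $Y$.
\item[\rm(b)] Suppose also that each member of $\cL$ is connected or has no isolated points, and that some member has more than one point. Then $E$ is uncountable.
\end{itemize}
\end{theorem}

\begin{remark}
The proviso that some member of $\cL$ has more than one point is not written in \cite{KMWW}. It cannot be omitted: a single point is connected, and \S\ref{points} gives a counterexample to (b) in which $\cL$ consists of points. The applications proved in \cite{KMWW} are not affected.
\end{remark}

\subsection{The method}
The proof in \cite[\S2]{KMWW} builds three sequences at once (open sets, members of $\cL$, and height thresholds) while maintaining four inductive conditions. The sequences are interlocked: the current open set restricts the next member of $\cL$, that member dictates the next threshold, and the threshold dictates the next open set.

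We decouple them by not deciding which member of $\cL=\{L_1,L_2,\dots\}$ is to approximate a point at the $\ell$-th scale. Any of $L_1,\dots,L_\ell$ is allowed. The thresholds can then be fixed in advance, and we get a $G_\delta$ set $G$ of uniform points. On a given $L_i$ all but finitely many of the conditions defining $G$ hold automatically, so {\sl $G\cap L_i$ is open in $L_i$}. This is the main observation. It turns the hypotheses on $\cR$ into the statement that each $R\in\cR$ has nowhere dense trace on the closure of $G\cap\bigcup_iL_i$, and Baire's theorem in that closure finishes the proof. Nested sets survive only in the textbook proof of Baire's theorem, where approximants and heights play no role. The choice of the space matters, since $E$ is meagre in $Y$ in the classical examples (see \S\ref{forms}).

Two ingredients come from Khintchine's argument, in the form given in \cite{KMWW}. One is the use of a single inequality for all $t$ between consecutive thresholds, with $k\le\ell$ at the $\ell$-th scale. The other is the passage from $L$ to a set $L'$ crossing it. Showing that a $G_\delta$ set is not covered by countably many closed sets, by finding a subspace in which they are nowhere dense, is a standard device of descriptive set theory; see e.g.\ \cite{S}. K\"orner \cite{Ko} likewise replaces the construction of Besicovitch sets by a category argument in a specially chosen space. We are not aware of an earlier proof of Theorem \ref{thm:main} along these lines.

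\section{Proof of the abstract result}\label{proof}

The only result we quote is Baire's theorem \cite[Theorem 2.2]{Ru}: {\sl in a locally compact Hausdorff space, or in a complete metric space, a countable intersection of dense open sets is dense.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $W\subset Y$ be an open set meeting some member of $\cL$. Write $\cL=\{L_1,L_2,\dots\}$, with repetitions allowed, so that $W\cap L_1\neq\varnothing$.

\medskip
\noindent\textbf{Step 1: A set of uniform points.}
For $k,i\in\N$, use alignment to pick $s(k,i)\in\I$ such that $d_{k,s(k,i)}\circ\varphi_k$ vanishes on $L_i$. For $\ell\in\N$ put $T_\ell\df\ell+\max_{k,i\le\ell}h_{k,s(k,i)}$ and
$$
U_\ell\df\Big\{y\in Y:\ \min_{i\le\ell}d_{k,s(k,i)}\big(\varphi_k(y)\big)<f_k(T_{\ell+1})\ \text{ for all }k\le\ell\Big\},
$$
and define
$$
G\df W\cap\bigcap_{\ell}U_\ell,\qquad K\df\overline{G\cap\textstyle\bigcup_iL_i}.
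$$
If $y\in G$, then $\varphi_k(y)\in\UA_{\cX_k}(f_k)$ for every $k$. Indeed, any $t\ge T_k$ lies in $[T_\ell,T_{\ell+1})$ for some $\ell\ge k$. As $y\in U_\ell$, some $s=s(k,i)$ with $i\le\ell$ satisfies
$$
d_{k,s}\big(\varphi_k(y)\big)<f_k(T_{\ell+1})\le f_k(t)\quad\text{and}\quad h_{k,s}\le T_\ell\le t.
$$
Each $U_\ell$ is open and contains $L_1,\dots,L_\ell$. Hence $G\cap L_i=W\cap L_i\cap\bigcap_{\ell<i}U_\ell$, so that
\begin{equation}\label{eq:open}
G\cap L\text{ is open in $L$ for every }L\in\cL .
\end{equation}
Taking $i=1$ we also see that $K\supset W\cap L_1\ne\varnothing$.

\medskip
\noindent\textbf{Step 2: $K\sm R$ is dense in $K$ for every $R\in\cR$.}
Let $V\subset Y$ be an open set meeting $K$. Then $V\cap G\cap L\ne\varnothing$ for some $L\in\cL$. By \eqref{eq:open} this set is open in $L$, so by \eqref{eq:td} it meets some $L'\in\cL$ with $L'\not\subset R$. By \eqref{eq:open} again, $V\cap G\cap L'$ is a non-empty open subset of $L'$. Since $\cL$ respects $\cR$, it has a point outside $R$, and that point lies in $V\cap K$.

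\medskip
\noindent\textbf{Step 3: Part (a).}
The space $K$ is closed in $Y$, hence locally compact. Its subsets
\begin{equation}\label{eq:list}
K\cap W,\qquad K\cap U_\ell\quad(\ell\in\N),\qquad K\sm R\quad(R\in\cR)
\end{equation}
are open in $K$. They are also dense: the sets $K\sm R$ by Step 2, and the others because they contain $G\cap\bigcup_iL_i$. By Baire's theorem their intersection $Z$ is non-empty, and $Z\subset E\cap W$ by Step 1. Since $\bigcup_iL_i$ is dense, $W$ can be any non-empty open set. This proves (a).

\medskip
\noindent\textbf{Step 4: Part (b).}
Take $W=Y$, and suppose first that no member of $\cL$ has an isolated point. By \eqref{eq:open} the sets $G\cap L_i$ have no isolated points, and so neither does $K$. If $Z$ were countable, we could add the dense open sets $K\sm\{z\}$, $z\in Z$, to \eqref{eq:list} and get an empty intersection, contrary to Baire's theorem.

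In general, the members of $\cL$ that have an isolated point are connected, hence singletons. Discard them; a non-empty member remains. Condition \eqref{eq:td} persists: if $L\not\subset R$ one can take $L'=L$, and if $L\subset R$ then $L'$ has points both in and outside $R$, so it was not discarded. The density of $\bigcup_iL_i$ was not used in obtaining $Z$, so the previous paragraph applies.
\end{proof}

\begin{remark}
The set $K$ is defined without reference to $\cR$, so one set serves all admissible collections $\cR$. Moreover, the proof does not use that the members of $\cL$ are closed, and it applies unchanged if $Y$ is a complete metric space or a locally compact Hausdorff space.
\end{remark}

\section{Two examples}

In both examples $\varphi_k$ is the identity, and $\cX_k$ and $f_k=f$ do not depend on $k$.

\subsection{Singular linear forms}\label{forms}
Let $n\ge2$, $Y=\R^n$ and $\cX_k=\cX_{1,n}$, and let $\cL=\cR$ be the collection of rational affine hyperplanes. Then $\cL$ is aligned with $\cX_{1,n}$, respects $\cR$, and has dense union. An open set meeting $L\in\cL$ contains a rational point of $L$, and infinitely many rational hyperplanes pass through that point, so \eqref{eq:td} holds. Thus Theorem \ref{thm:main} gives the result of Khintchine and Jarn\'{\i}k for one linear form. When $n=2$, the set $K$ is the closure of a countable union of open intervals on rational lines. Its generic point is $f$-uniform and lies on no rational line.

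Baire's theorem could not have been applied in $Y$ itself. Suppose that $t^nf(t)\to0$. For each $T\in\N$, the set of linear forms for which \eqref{eq:classical} is solvable for all $t\ge T$ is closed. It consists of singular forms, so it has Lebesgue measure zero \cite[Ch.~V, \S7]{C} and is nowhere dense. Hence $E$ is meagre in $\R^n$.

\subsection{Collections of points}\label{points}
Let $Y=\R$, $\cX_k=\cX_{1,1}$ and $f(t)=1/(3t)$. Let $\cL$ consist of the singletons $\{r\}$, $r\in\Q$, and let the only member of $\cR$ be $\{\sqrt2\}$. The hypotheses of Theorem \ref{thm:main}(a) hold, with $L'=L$ in \eqref{eq:td}, and every member of $\cL$ is connected. Nevertheless $E=\Q$, by the following classical argument. If $x$ is $f$-uniform, then for all large $j\in\N$ there are integers $p_j,q_j$ with $0<|q_j|\le j$ and $|q_jx-p_j|\le1/(3j)$. Therefore
$$
|q_jp_{j+1}-q_{j+1}p_j|\le\frac{j+1}{3j}+\frac{j}{3(j+1)}<1 .
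$$
So the sequence $p_j/q_j$ is eventually constant, and its limit $x$ is rational. This shows that the proviso in Theorem \ref{thm:main}(b) is needed.

\end{document}
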